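\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\oPi}{\overline{\Pi}}
\newcommand{\om}{\overline{m}}

\title{\textbf{Integral tests for the moments of last exit times of non-symmetric L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strength of the transience of a L\'evy process is measured by the moments of its last exit time from a bounded interval. Explicit criteria for these moments are known for symmetric processes, for processes with finite mean and for semistable processes. We give a necessary and sufficient test, in terms of the L\'evy triplet, for every real L\'evy process whose jump measure is almost decreasing on each half-line. No symmetry, moment or scaling condition is imposed, and random walks are included. We also prove that Spitzer's criterion for transience has no analogue for any moment of positive order: the finiteness of such a moment cannot be decided by integrating a non-negative function of the frequency and of the value of the characteristic exponent at that frequency.
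\end{abstract}

\section{Introduction}

The subject of this article is the time at which a transient L\'evy process leaves a bounded interval for good, and the problem of reading off its moments from the characteristics of the process. We first fix notation.

Let $X=\{X_t:t\ge0\}$ be a real L\'evy process which is not identically zero. Its characteristic exponent is
\[
\Psi(\theta)=-\log\e(e^{i\theta X_1})=-i\gamma\theta+\tfrac12\sigma^2\theta^2+\int(1-e^{i\theta u}+i\theta u\mathbf 1_{\{|u|\le1\}})\Pi(du).
\]
For $b>0$ put
\[
L_b=\sup\{t\ge0:|X_t|\le b\},\qquad p_b(t)=\p(|X_t|\le b).
\]
Given $\eta>0$, we call $X$ \emph{$\eta$-transient} if $\e(L_b^\eta)<\infty$ for all $b>0$. The case $\eta=1$ is known as strong transience. It was introduced by Port \cite{Port} in connection with limit theorems for capacities, and it is the hypothesis of the central limit theorem of Jain and Orey \cite{JO} for the range of a random walk. See \cite{LMW} for a recent account.

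For transience itself there is a definitive criterion, due to Spitzer for lattice walks and to Ornstein, Stone, and Port and Stone in general (see \cite{PS} and Section 37 of \cite{Sato}). The process is transient if and only if
\begin{equation}\label{spitzer}
\int_{|\theta|<\varepsilon}\mathrm{Re}\frac1{\Psi(\theta)}\,d\theta<\infty\quad\text{for some }\varepsilon>0 .
\end{equation}
Under symmetry the moments obey a test of the same kind, which we quote for comparison.

\begin{theorem}[Hawkes \cite{Hawkes}, Sato and Watanabe \cite{SW1}]\label{hawkes}
A symmetric L\'evy process is $\eta$-transient if and only if $\int_{|\theta|<\varepsilon}\Psi(\theta)^{-1-\eta}d\theta<\infty$ for some $\varepsilon>0$.
\end{theorem}

Much less is known without symmetry. Sato \cite{Sato96} and Sato and Watanabe \cite{SW1} obtained general criteria of Chung--Fuchs type. These involve a limit of integrals whose integrands change sign, and they are hard to evaluate. Explicit answers are available in the symmetric case and in the case of a finite mean \cite{SW1}, and for stable and semistable processes \cite{Tak,SW2}. The conditions on the jump measure obtained by Sandri\'c \cite{San} for L\'evy-type processes concern radial symbols. By contrast, the last exit time from a half-line is well understood, thanks to Kesten and Maller \cite{KM} and Doney and Maller \cite{DM}. An interval is harder, because the process can jump over it and can be transient while it oscillates.

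These works leave two questions which, to our knowledge, have not been answered. Is there a test like (\ref{spitzer}) or Theorem \ref{hawkes} for the $\eta$-transience of a general L\'evy process? And how does $\eta$-transience depend on the triplet $(\gamma,\sigma,\Pi)$ when there is no symmetry, no mean and no scaling? We answer the first question in the negative, for every $\eta>0$. We answer the second for all jump measures which are almost decreasing on each half-line.

The results are stated in Section \ref{results}. Section \ref{prelim} collects some elementary estimates, and the two theorems are proved in Sections \ref{proofmain} and \ref{proofnon}. Section \ref{examples} treats random walks and some processes with infinite mean.

\section{Tests for the moments of last exit times}\label{results}

For $x\ge1$ define
\[
A(x)=\gamma+\int_{1<|u|\le x}u\,\Pi(du),\qquad U(x)=\sigma^2+\int_{|u|\le x}u^2\,\Pi(du),\qquad \oPi(x)=\Pi(\{|u|>x\}),
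\]
and let
\[
h(x)=\oPi(x)+x^{-2}U(x)+x^{-1}|A(x)|
\]
be Pruitt's function \cite{Pruitt}. It is strictly positive and tends to $0$ at infinity. The spatial scale of $X$ at time $t$ is
\[
a(t)=\min\{n\in\{2,3,\dots\}:t\,h(n)\le1\},
\]
which increases to infinity with $t$.

For integers $n\ge2$ we call $(n-1,n]$ and $[-n,-n+1)$ the $n$-th positive and negative \emph{cells}. We write $m_+(n)$ and $m_-(n)$ for their $\Pi$-measures, and $m=m_++m_-$. Our regularity assumption is the following.

\medskip
\noindent\textbf{(M)} There is $K\ge1$ such that $m_\pm(n')\le K\,m_\pm(n)$ whenever $2\le n\le n'$.
\medskip

No relation between $m_+$ and $m_-$ is required, and either may vanish. The test involves the mass of the jumps which oppose the truncated mean,
\[
m_*(n)=\begin{cases}m_-(n)&\text{if }A(n)\ge0,\\ m_+(n)&\text{if }A(n)<0,\end{cases}
\]
and the set of scales at which the truncated variance dominates,
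\[
\Gamma=\{n\ge2:\ n|A(n)|+n^2\oPi(n)\le\tfrac12U(n)\}.
\]
Put
\begin{equation}\label{q}
q(t)=t\,m_*(a(t))+\frac{\mathbf 1_{\{a(t)\in\Gamma\}}}{a(t)},\qquad t>0 .
\end{equation}
Finally, call $g:[0,\infty)\to(0,\infty)$ \emph{moderate} if it is non-decreasing and $\sup_t g(2t)/g(t)<\infty$. We set $g(\infty)=\infty$.

\begin{theorem}\label{main}
Assume (M) and let $g$ be moderate. Then $\e(g(L_b))<\infty$ for all $b>0$ if and only if
\begin{equation}\label{test}
\int_1^\infty g(t)\,q(t)\,dt<\infty .
\end{equation}
In particular, $X$ is $\eta$-transient if and only if $\int_1^\infty t^\eta q(t)\,dt<\infty$.
\end{theorem}

\begin{remark}\rm
The two terms of (\ref{q}) correspond to two ways of being near the origin at time $t$. In the first, the process travels a distance $a(t)$ and is brought back by one jump against its truncated mean. In the second, it is diffusive at the scale $a(t)$. Both mechanisms are familiar from local limit theory in stable domains of attraction; see for instance \cite{Berger}. Here they may alternate in any manner as $t$ grows, and $A$ may change sign infinitely often. Brownian motion shows that the second term cannot be omitted.
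\end{remark}

\begin{remark}\label{remM}\rm
Replacing $X$ by $X/r$ does not affect the property in Theorem \ref{main}. Suppose that, far out on each half-line, $\Pi$ has a density which is monotone, or regularly varying with negative index, or comparable to such a function. Then $X/r$ satisfies (M) for every large integer $r$. The same is true if $\Pi$ is carried by the integers and its masses behave in this way.

Theorem \ref{main} does not cover irregular jump measures, such as lacunary ones. For these the size of the tails does not even decide transience, since Shepp \cite{Shepp2} constructed recurrent symmetric walks with arbitrarily heavy tails.
\end{remark}

The following special case will be needed later. For powers it belongs to the finite mean case treated in \cite{SW1}, where (M) is not assumed.

\begin{corollary}\label{mean}
Assume (M), $\e|X_1|<\infty$ and $\e(X_1)>0$. Then $X$ is $\eta$-transient if and only if $\int_{(-\infty,-1)}|u|^{1+\eta}\,\Pi(du)<\infty$.
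\end{corollary}

\begin{proof}
Let $\mu=\e(X_1)$. Then $A(x)\to\mu$, $U(x)=o(x)$ and $h(x)\sim\mu/x$. Hence $\Gamma$ is finite, $a(t)\sim\mu t$, and $q(t)=t\,m_-(a(t))$ for large $t$. By (M), the test is equivalent to $\sum n^{1+\eta}m_-(n)<\infty$.
\end{proof}

Our second theorem shows that, even under (M), there is no test of the form (\ref{spitzer}).

\begin{theorem}\label{non}
Let $\eta>0$. There are transient L\'evy processes $X^0,X^1,X^2$ satisfying (M), with exponents $\Psi_0,\Psi_1,\Psi_2$, such that
\begin{enumerate}
\item[(i)] $X^1$ and $X^2$ are $\eta$-transient and $X^0$ is not;
\item[(ii)] every $\theta\ne0$ has a neighbourhood on which $\Psi_0=\Psi_1$, or one on which $\Psi_0=\Psi_2$.
\end{enumerate}
Consequently there is no measurable $F:\mathbb R\times\mathbb C\to[0,\infty]$ such that a transient L\'evy process is $\eta$-transient if and only if $\int_{|\theta|<\varepsilon}F(\theta,\Psi(\theta))\,d\theta<\infty$ for some $\varepsilon>0$.
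\end{theorem}

By (ii), the last conclusion persists if the integrand is allowed to depend on the whole germ of $\Psi$ at $\theta$.

\section{Preliminary estimates}\label{prelim}

We assume (M) in this section and the next. The letters $c,C$ and the symbols $\lesssim$, $\gtrsim$, $\asymp$ refer to positive constants which depend at most on $K$, $b$ and $g$. The meaning of ``$t$ large'' may depend on $X$.

The first lemma is standard (cf.\ \cite{SW1,San}), and we include its short proof.

\begin{lemma}\label{reduce}
Let $g$ be moderate. Then $\e(g(L_b))<\infty$ for all $b>0$ if and only if $\int_0^\infty g(t)p_b(t)\,dt<\infty$ for all $b>0$.
\end{lemma}

\begin{proof}
Either property implies transience. We may therefore assume that $L_b<\infty$ a.s.\ and that $G_b:=\int_0^\infty p_b(t)dt\in(0,\infty)$ for all $b$. The strong Markov property at the first visit to $[-b,b]$ from time $t$ onwards gives
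\[
\int_t^\infty p_b(s)\,ds\le G_{2b}\,\p(L_b\ge t),\qquad \int_t^\infty p_{2b}(s)\,ds\ge G_b\,\p(L_b>t).
\]
Replace $g$ by a comparable continuous non-decreasing function, and integrate these inequalities against $dg(t)$.
\end{proof}

The next lemma contains the two observations on which the proof rests. Part (iii) says that $m_*$ is almost decreasing, however often $A$ changes sign. Part (iv) says that, in the absence of opposing jumps, new variance always comes with new drift.

\begin{lemma}\label{det}
For integers $2\le y\le x$,
\begin{enumerate}
\item[(i)] $h(x)\le2h(y)$ and $h(y)\le2(x/y)^2h(x)$;
\item[(ii)] $x^3m(x)\le24K\,U(x)$, and so $x\,m(x)\lesssim h(x)$;
\item[(iii)] $m_*(x)\le2K^2m_*(y)$;
\item[(iv)] $x|A(y)|+U(x)-U(y)\le x|A(x)|+4K^3x^3m_*(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $H(x)=\oPi(x)+x^{-2}U(x)$ equals $\sigma^2x^{-2}+\int(1\wedge u^2x^{-2})\Pi(du)$, so $H(x)\le H(y)\le(x/y)^2H(x)$. Moreover $|A(x)-A(y)|\le\min\{x\oPi(y),U(x)/y\}$. Both claims follow.

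(ii) We have $U(x)\ge\sum_{j=2}^x(j-1)^2m(j)\ge m(x)(x-1)^3/(3K)$.

(iii) If $m_*(x)$ and $m_*(y)$ refer to the same half-line, this is (M). If $A(y)<0\le A(x)$, then
\[
Km_+(y)\sum_{j=y+1}^xj\ \ge\sum_{j=y+1}^xj\,m_+(j)\ \ge\sum_{j=y+1}^x(j-1)m_-(j)\ \ge\ \frac{m_-(x)}{2K}\sum_{j=y+1}^xj .
\]
The case $A(x)<0\le A(y)$ is the same with the signs reversed.

(iv) Let $y<j\le x$. Of the two $j$-th cells, the one on the half-line used in $m_*(j-1)$ has mass at most $Km_*(j-1)\le2K^3m_*(y)$. Therefore
\[
|A(j)|\ge|A(j-1)|+\int_{j-1<|u|\le j}|u|\,\Pi(du)-4K^3j\,m_*(y).
\]
Sum over $j$, multiply by $x$, and use $x|u|\ge u^2$ for $|u|\le x$.
\end{proof}

Part (i) gives $h(n-1)\le5h(n)$ for $n\ge3$. In particular,
\begin{equation}\label{ha}
\frac1{5t}\le h(a(t))\le\frac1t\qquad\text{whenever }a(t)\ge3 .
\end{equation}

Let $X^{(y)}$ be obtained from $X$ by deleting the jumps of modulus greater than $y$. It is independent of those jumps, and $X^{(y)}_t$ has mean $tA(y)$ and variance $tU(y)$. Chebyshev's inequality yields
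\begin{equation}\label{cheb}
\p(|X^{(y)}_t|>y/2)\le16\,t\,h(y),\qquad\p(|X_t|>y/2)\le16\,t\,h(y).
\end{equation}

We shall use the Berry--Esseen inequality in the following form. If $Z$ is infinitely divisible, with L\'evy measure carried by $[-w,w]$ and variance $v^2>0$, then
\begin{equation}\label{BE}
\sup_x\big|\p(Z\le\e Z+vx)-\Phi(x)\big|\le w/v,
\end{equation}
where $\Phi$ is the standard normal distribution function. To see this, write $Z$ as a sum of $N$ i.i.d.\ terms. As $N\to\infty$, the sum of their centred third absolute moments tends to the third absolute moment of the L\'evy measure, which is at most $wv^2$.

Lastly, for moderate $g$, fixed $k>-1$ and fixed $c_1,c_2>0$, we have, uniformly in $T>0$,
\begin{equation}\label{mod}
\int_0^\infty g(t)t^ke^{-c_1t/T}dt\asymp g(T)T^{k+1}\asymp\int_{c_2T}^{2c_2T}g(t)t^k\,dt .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

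\subsection{Necessity}

We begin with returns to the origin which are caused by a single jump.

\begin{lemma}\label{insert}
Let $n\ge2$ be an integer and $r=\p(0\le X_t\le n)$. Then $p_2(t)\gtrsim r\min\{t\,m_-(n),r/n\}$. The same holds with $m_+$ in place of $m_-$ if $r=\p(-n\le X_t\le0)$.
\end{lemma}

\begin{proof}
Put $\mu=\min\{m_-(n)/K,\ r/(2tn)\}$. By (M) there is a measure $\Pi_0\le\Pi$, carried by the negative cells of index $2,\dots,n$, which gives mass $\mu$ to each of them. Write $X=X'+Y$, where $Y$ is compound Poisson with L\'evy measure $\Pi_0$ and $X'$ is independent of $Y$.

The probability that $Y$ jumps before time $t$ is at most $r/2$, so $\p(0\le X'_t\le n)\ge r/2$. For each $x\in[0,n]$, one of the above cells lies in $[-x-2,-x+2]$. With probability at least $t\mu/2$, the process $Y$ jumps exactly once before time $t$ and the jump falls in that cell. Thus $p_2(t)\ge rt\mu/4$. The second claim follows by reflection.
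\end{proof}

\begin{lemma}\label{jump}
There is an absolute constant $\varepsilon_1>0$ such that $p_2(t)\gtrsim t\,m_*(n)$ whenever $t\,h(n)\le\varepsilon_1$ and $t\,h(2)>1$.
\end{lemma}

\begin{proof}
We treat the case $A(n)\ge0$; the other is the same with the signs reversed. Put $\varepsilon_0=1/32$ and let $\varepsilon_1\le\varepsilon_0/10$. Let $z$ be the largest integer in $[2,n)$ with $A(z)<0$, and put $z=1$ if there is none. Let $y$ be the smallest integer in $(z,n]$ with $t\,h(y)\le\varepsilon_0$. Then $y\ge3$. Note also that $t\,m_*(n)\lesssim1/n$, by Lemma \ref{det}(ii).

Suppose first that $y=z+1$, so that $z\ge2$. By (\ref{cheb}), $\p(|X_t|\le z)\ge1/2$. Hence one of $\p(0\le X_t\le n)$ and $\p(-z\le X_t\le0)$ is at least $1/4$. We have $m_-(n)=m_*(n)$, and $m_+(z)=m_*(z)\gtrsim m_*(n)$ by Lemma \ref{det}(iii). Lemma \ref{insert} therefore gives the claim in both cases.

Suppose now that $y>z+1$. Then $t\,h(y)\ge t\,h(y-1)/5>\varepsilon_0/5$. Since $A\ge0$ at the integers of $[y,n]$, summation by parts gives
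\[
\sum_{j=y+1}^n\Big(m_+(j)-\tfrac12m_-(j)\Big)\ \ge\sum_{j=y+1}^n\frac{A(j)-A(j-1)}j\ \ge\ -\frac{A(y)}y .
\]
With $\ell=\Pi((y,n])$, it follows that $\oPi(y)\le\oPi(n)+3\ell+2A(y)/y$. As $t\oPi(n)\le\varepsilon_0/10$, we obtain
\begin{equation}\label{three}
3t\ell+3tA(y)/y+tU(y)/y^2\ \ge\ \varepsilon_0/10 .
\end{equation}

We claim that $\p(X_t\ge0)\ge c_0$ for an absolute constant $c_0>0$. If $t\ell\ge\varepsilon_0/60$, consider the event that $|X^{(y)}_t|\le y/2$, that exactly one jump of modulus greater than $y$ occurs before time $t$, and that this jump is positive. It implies $X_t\ge0$ and has probability at least $t\ell e^{-1}/2$.

If $t\ell<\varepsilon_0/60$, put $Z=X^{(y)}_t/y$. Then $\e Z\ge0$, and $\e(Z^2)\ge c$ by (\ref{three}). All cumulants of $Z$ are bounded by $1$ in modulus, so $\e(Z^4)\le C$. By H\"older's inequality $\e(Z^+)\ge\e|Z|/2\ge c$, and hence $\p(Z>0)\ge(\e Z^+)^2/\e(Z^2)\ge c$. Independently of $Z$, no jump of modulus greater than $y$ occurs before time $t$ with probability at least $e^{-1}$. This proves the claim.

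Finally choose $\varepsilon_1\le c_0/32$. Then (\ref{cheb}) gives $\p(0\le X_t\le n)\ge c_0/2$, and Lemma \ref{insert} applies.
\end{proof}

The next lemma deals with diffusive returns.

\begin{lemma}\label{gauss}
Let $y\ge2$ be an integer with $500y^2\le tU(y)\le1000y^2$ and $t|A(y)|\le y$. Then $p_{16}(t)\gtrsim y^{-1}e^{-t\oPi(y)}$.
\end{lemma}

\begin{proof}
It suffices to prove that $\p(|X_t^{(y)}|\le16)\gtrsim1/y$. Let $w$ be the largest integer in $[2,y]$ with $tw\,m(w)\ge2$, and put $w=1$ if there is none.

If $w\ge2$, we may assume by reflection that $tw\,m_+(w)\ge1$. We then choose $\Pi_0\le\Pi$, carried by the positive cells of index $2,\dots,w$, with mass $1/(Ktw)$ on each. If $w=1$, put $\Pi_0=0$. Decompose
\[
X_t^{(y)}=Z+Z'+Y
\]
into independent terms, where $Y$ is compound Poisson with L\'evy measure $t\Pi_0$ and $Z'$ is the compensated sum of the jumps of modulus in $(w,y]$.

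By the choice of $w$, the variance of $Z'$ is at most $\sum_{j\le y}2j\le2y^2$, so $\p(|Z'|\le2y)\ge1/2$. Also $0\le\e Y\le y$ and $\mathrm{Var}(Y)\le y^2$. Thus $Z$ has L\'evy measure carried by $[-w,w]$, mean in $[-2y,2y]$, and standard deviation $v\in[20y,32y]$.

When $|Z'|\le2y$, the interval $[-16w-Z',-w-Z']$ lies within distance $v$ of $\e Z$. The normal density exceeds $1/5$ on $[-1,1]$. By (\ref{BE}), $Z$ therefore falls in this interval with probability at least $3w/v-2w/v$. Hence
\begin{equation}\label{coarse}
\p(-16w\le Z+Z'\le-w)\gtrsim w/y .
\end{equation}
If $w=1$ the proof is complete. Otherwise it remains to show that $\p(|Y-x|\le2)\gtrsim1/w$ for every $x\in[w,16w]$.

Let $S$ be a random walk whose step law is $\Pi_0$ normalised, and let $N=\min\{i\ge0:x-S_i\le w\}$. Each step exceeds $w/2$ with probability at least $1/2$, so $\p(N\le30)\ge2^{-30}$. Since $0<x-S_N\le w$, the next step lands within distance $2$ of $x$ with probability at least $1/w$. Thus $\sum_{i=1}^{31}\p(|S_i-x|\le2)\gtrsim1/w$. The number of jumps making up $Y$ is Poisson with mean in $[1/(2K),1]$, and the required bound follows.
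\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
We show that, for large $t$,
\begin{equation}\label{lower}
q(t)\lesssim\frac1t\int_{ct}^{Ct}p_{16}(s)\,ds .
\end{equation}
Necessity then follows from Fubini's theorem and Lemma \ref{reduce}.

Put $x=a(t)$. By Lemma \ref{jump}, $p_2(s)\gtrsim t\,m_*(x)$ for $s\in[\varepsilon_1t/2,\varepsilon_1t]$. This accounts for the first term of $q(t)$.

Now suppose that $x\in\Gamma$ and put $y=\lfloor x/1000\rfloor$. By (\ref{ha}) and Lemma \ref{det}(i), $U(x)/x^2\asymp h(x)\asymp h(y)\asymp1/t$. If $4K^3x^3m_*(y)\ge U(x)/4$, then $t\,m_*(y)\gtrsim1/x$. Lemma \ref{jump} then gives $p_2(s)\gtrsim1/x$ for $\varepsilon_1/2\le s\,h(y)\le\varepsilon_1$.

Otherwise, Lemma \ref{det}(iv) and $x|A(x)|\le U(x)/2$ give
\[
x|A(y)|+U(x)/4\le U(y).
\]
In that case $t':=500y^2/U(y)\asymp t$. For $s\in[t',2t']$ we have $s|A(y)|\le1000y^2/x\le y$ and $s\oPi(y)\lesssim1$, so Lemma \ref{gauss} gives $p_{16}(s)\gtrsim1/x$. This proves (\ref{lower}).
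\end{proof}

\subsection{Sufficiency}

Fix $b>0$ and put $\delta=1/100$. We call an integer $n\ge2$ \emph{upward} if $nA(n)>\delta U(n)$, \emph{downward} if $nA(n)<-\delta U(n)$, and \emph{balanced} otherwise. By Lemma \ref{det}(ii),
\[
|A(n+1)-A(n)|\le24K\,U(n+1)/(n+1)^2 .
\]
Hence, from $n_0:=\lceil2400K\rceil$ onwards, an upward integer is never adjacent to a downward one.

\begin{lemma}\label{chernoff}
If $n$ is upward, then
\[
\p(X_t\le n+b,\ X\text{ has no jump less than }-n\text{ up to time }t)\lesssim e^{-cth(n)} .
\]
The mirror statement holds if $n$ is downward.
\end{lemma}

\begin{proof}
Let $\beta=\delta/(2n)$. The probability is at most $e^{\beta(n+b)}e^{t\varphi}$, where
\[
\varphi=-\beta A(n)+\tfrac12\sigma^2\beta^2+\int_{|u|\le n}(e^{-\beta u}-1+\beta u)\Pi(du)-\int_{u>n}(1-e^{-\beta u})\Pi(du)-\Pi((-\infty,-n)).
\]
We have $\varphi\le-\beta A(n)+\beta^2U(n)-c\oPi(n)\le-\beta A(n)/2-c\oPi(n)\le-ch(n)$.
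\end{proof}

\begin{lemma}\label{anchor}
Suppose that $a(t)\ge3$ and $t\,h(n)\le1/30$. Then $t\,m_*(n)\lesssim q(t)$. If $n$ is balanced, then also $t\,m(n)\lesssim q(t)$.
\end{lemma}

\begin{proof}
Put $y=a(t)$, so that $y\le n$. The first claim is Lemma \ref{det}(iii).

Let $n$ be balanced. If $4K^3n^3m_*(y)\ge U(n)/10$, then $m(n)\lesssim m_*(y)$ by Lemma \ref{det}(ii). Otherwise Lemma \ref{det}(iv) gives $n|A(y)|+U(n)-U(y)\le U(n)/5$. Then $U(n)\le5U(y)/4$, and
\[
y|A(y)|+y^2\big(\oPi(y)-\oPi(n)\big)\le U(y)/4 .
\]
By (\ref{ha}), $\oPi(n)\le1/(30t)\le h(y)/6$. Hence $G=y|A(y)|+y^2\oPi(y)$ satisfies
\[
G\le U(y)/4+(U(y)+G)/6,
\]
that is, $G\le U(y)/2$. So $y\in\Gamma$, and $t\,m(n)\lesssim t\,h(n)/n\le1/y\le q(t)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Assume (\ref{test}). Since $q$ is bounded on $(0,1]$, we have $\int_0^\infty gq\,dt<\infty$. By Lemma \ref{reduce} we must show that $\int_0^\infty gp_b\,dt<\infty$.

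Suppose first that $\Pi$ has bounded support. If $\e(X_1)=0$, then $\Gamma$ contains all large integers and $q(t)$ is of order $t^{-1/2}$, contrary to (\ref{test}). If $\e(X_1)\ne0$, then Lemma \ref{chernoff}, with one large $n$, shows that $p_b$ decays exponentially. From now on the support of $\Pi$ is unbounded.

\medskip\noindent\emph{Step 1: labelling the jumps.}
We use a discrete form of Khintchine's representation of unimodal laws as mixtures of uniform laws. (Unimodality was used in the study of recurrence by Shepp \cite{Shepp1}.) Put
\[
\om_\pm(n)=\sup_{n'\ge n}m_\pm(n'),\qquad d_\pm(w)=\om_\pm(w)-\om_\pm(w+1),\qquad d=d_++d_- .
\]
Then $m_\pm\le\om_\pm\le Km_\pm$ and $\sum_{w\ge n}d_\pm(w)=\om_\pm(n)$. Give each jump in the $n$-th cell of sign $\pm$, independently, the label $w\ge n$ with probability $d_\pm(w)/\om_\pm(n)$.

The jumps of sign $\pm$ and label $w$ form independent Poisson point processes. Their intensity measure $\Pi_w^\pm$ is carried by the cells of that sign with index $2,\dots,w$, and gives each of them a mass between $d_\pm(w)/K$ and $d_\pm(w)$. So the total rate $\lambda(w)$ of the label $w$ satisfies $\lambda(w)\asymp w\,d(w)$. Put $\Lambda(w)=\sum_{w'>w}\lambda(w')$. Then $\Lambda(w)\ge\oPi(w)>0$.

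Let $W_t^\pm$ be the maximum of $n_0$ and the labels of the jumps of sign $\pm$ up to time $t$, and let $W_t=W_t^+\vee W_t^-$. We have $\p(W_t=n_0)=e^{-t\Lambda(n_0)}$, which is integrable against $g$. On $\{W_t>n_0\}$ one of the following holds, or else the mirror image of (a) or (b) does:
\begin{enumerate}
\item[(a)] $W_t^-$ is upward;
\item[(b)] $W_t^+$ is upward, $W_t^-<W_t^+$, and $W_t^-$ is not upward;
\item[(c)] $w=W_t$ is balanced and $w^2\Lambda(w)\ge\delta^2U(w)$;
\item[(d)] $w=W_t$ is balanced and $w^2\Lambda(w)<\delta^2U(w)$.
\end{enumerate}

\noindent\emph{Step 2: cases (a), (b) and (c).}
In case (a), the contribution of $\{W_t^-=n_0\}$ decays exponentially, by Lemma \ref{chernoff}. For upward $w>n_0$, Mecke's formula and Lemma \ref{chernoff} give
\begin{align*}
\p(|X_t|\le b,\ W_t^-=w)&\le t\int\Pi_w^-(du)\,\p(|X_t+u|\le b,\ W_t^-\le w)\\
&\lesssim t\,d_-(w)\,\p(X_t\le w+b,\ W_t^-\le w)\lesssim t\,d_-(w)e^{-cth(w)} .
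\end{align*}

In case (b), with $W_t^+=w$, let $z=z(w)\ge n_0$ be the smallest integer such that all the integers of $[z,w]$ are upward. Then $n_0\le W_t^-<z$, and $z-1$ is balanced. The same argument gives
\[
\p(|X_t|\le b,\ W_t^+=w,\ W_t^-<z)\lesssim t\,d_+(w)\,\p(X_t\le b,\ W_t^-<z)\lesssim t\,d_+(w)e^{-cth(z-1)} .
\]

In case (c) we have $h(w)\lesssim\Lambda(w)$, so that
\[
\p(|X_t|\le b,\ W_t=w)\lesssim t\,d(w)\,\p(W_t\le w)\le t\,(d_+(w)+d_-(w))\,e^{-cth(w)} .
\]

These cases and their mirror images thus contribute finitely many sums of the form $\sum_{w\in I}t\,d_\pm(w)e^{-cth(n(w))}$. In each sum the sign is fixed and $n(w)\le w$. Moreover, either $n(w)$ is balanced or $m_\pm(n(w))=m_*(n(w))$. By (\ref{mod}),
\[
\int_0^\infty g(t)\sum_{w\in I}t\,d_\pm(w)e^{-cth(n(w))}\,dt\lesssim\int_0^\infty g(t)\,t\sum_{w\in I_t}d_\pm(w)\,dt,
\]
where $I_t=\{w\in I:t\,h(n(w))\le1/30\}$. If $I_t$ is not empty, let $n_1$ be the least value of $n(w)$ on $I_t$. The last sum is at most $\om_\pm(n_1)\le Km_\pm(n_1)$. It is bounded in $t$, and by Lemma \ref{anchor} it is $\lesssim q(t)/t$ for large $t$. So the integral is finite.

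\medskip\noindent\emph{Step 3: case (d).}
Fix $w>n_0$ as in (d). We shall prove that
\begin{equation}\label{goal}
\int_0^\infty g(t)\,\p(|X_t|\le b,\ W_t=w)\,dt\lesssim\int_0^\infty g(t)q(t)\,\p(W_t=w)\,dt .
\end{equation}
Summing over $w$ then completes the proof. We may assume that $\lambda(w)>0$.

Let $X'$ be obtained from $X$ by deleting the jumps with label greater than $w$. Its jumps have modulus at most $w$. Let $A'$ and $U'$ be the mean and variance of $X'_1$, and write $\Lambda=\Lambda(w)$. For $x\ge w$,
\begin{equation}\label{compare}
|A(x)-A'|\le x\Lambda,\qquad U'\le U(x)\le U'+x^2\Lambda,\qquad\oPi(x)\le\Lambda .
\end{equation}
Define $T$ and $\rho$ by
\[
1/T=\Lambda+A'^2/U',\qquad\rho=\sqrt{TU'} .
\]
Taking $x=w$ in (\ref{compare}) gives $U'\ge(1-\delta^2)U(w)$ and $w|A'|\le(\delta+\delta^2)U(w)$. Hence
\[
(w/\rho)^2=w^2\Lambda/U'+(wA'/U')^2\le4\delta^2,
\]
that is, $w\le\rho/50$.

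We first bound the right-hand side of (\ref{goal}) from below. For integers $x\in[w,\rho/5]$ we have $x|A'|\le U'/5$ and $x^2\Lambda\le U'/25$. By (\ref{compare}), all such $x$ belong to $\Gamma$ and satisfy $x^2h(x)\le2U'$. In particular $h(\lfloor\rho/5\rfloor)\le72/T$. On the other hand, for $2\le y\le w$,
\[
h(y)\ge h(w)/2\ge U'/(2w^2)\ge1250/T .
\]
For $t\in[T/200,T/100]$ it follows that $w<a(t)\le\rho/5$, and so $q(t)\ge5/\rho$. For the same $t$,
\[
\p(W_t=w)=e^{-t\Lambda}(1-e^{-t\lambda(w)})\gtrsim1\wedge T\lambda(w).
\]
The right-hand side of (\ref{goal}) is therefore at least a constant multiple of
\begin{equation}\label{size}
\big(1\wedge T\lambda(w)\big)\,g(T)\,T/\rho .
\end{equation}

We now bound the left-hand side. Let $\tau$ be the time of the first jump with label $w$. Put $\beta=-A'/(2U')$, so that $|\beta|w\le1/100$ and
\[
\log\e(e^{\beta X'_1})\le\beta A'+\beta^2U'=-A'^2/(4U').
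\]
Let $\p^\beta$ be the Esscher transform with parameter $\beta$ of the law of the labelled process $X'$. Then
\[
\p(|X_t|\le b,\ W_t=w)=e^{-t\Lambda}\,\p(|X'_t|\le b,\ \tau\le t)\lesssim e^{-t/(4T)}\,\p^\beta(|X'_t|\le b,\ \tau\le t).
\]
Under $\p^\beta$ the Gaussian coefficient is unchanged, and the jump intensities are multiplied by factors in $[1/2,2]$. So $\tau$ is exponential with a rate $\lambda'\asymp\lambda(w)$. The jump $J$ at time $\tau$ satisfies $|J|\le w$ and falls in any given cell with probability $\lesssim1/w$.

Given $\tau=s<t$, the variables $X'_{s-}$, $J$ and $X'_t-X'_s$ are independent, and the last has variance at least $(t-s)U'/2$. By (\ref{BE}),
\[
\p^\beta(|X'_t|\le b\mid\tau=s)\lesssim\frac1w\,\sup_x\p^\beta(|X'_{t-s}-x|\le w+b)\lesssim\frac1{\sqrt{(t-s)U'}} .
\]
The density of $\tau$ is decreasing in $s$, while $(t-s)^{-1/2}$ is increasing. Chebyshev's integral inequality therefore gives
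\[
\int_0^t\lambda'e^{-\lambda's}(t-s)^{-1/2}ds\le2(1-e^{-\lambda't})\,t^{-1/2}.
\]
Consequently
\[
\p(|X_t|\le b,\ W_t=w)\lesssim\big(1\wedge T\lambda(w)\big)\Big(1+\frac tT\Big)\frac{e^{-t/(4T)}}{\sqrt{tU'}} .
\]
By (\ref{mod}), the integral of this expression against $g$ is at most a constant multiple of (\ref{size}). This proves (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{non}}\label{proofnon}

By Corollary \ref{mean}, only the negative jumps matter when the mean is finite and positive. We shall cancel most of them by changing the exponent on narrow bands of frequencies, at the cost of adding positive jumps. Put $\omega(u)=(1+|u|)^{-3-\eta}$, and write $\widehat v(\theta)=\int e^{i\theta u}v(u)\,du$.

\begin{lemma}\label{approx}
Let $I\subset(0,\infty)$ be a bounded open interval and let $\varepsilon>0$. There is a real Schwartz function $v$, with $\widehat v$ supported in $I\cup(-I)$, such that $|e^u+v(u)|\le\varepsilon\,\omega(u)$ for all $u\le0$.
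\end{lemma}

\begin{proof}
Let $v$ range over the real Schwartz functions with $\widehat v$ supported in $I\cup(-I)$. It suffices to show that the functions $v/\omega$ are dense in the real space $C_0((-\infty,0])$.

Let $\nu$ be a finite signed measure on $(-\infty,0]$ which annihilates them. Then the Fourier transform of the tempered measure $\omega^{-1}\nu$ vanishes on $I$. Let $\chi\ne0$ be a Schwartz function whose Fourier transform is supported in a sufficiently small neighbourhood of $0$. Then $\chi\omega^{-1}\nu$ is a finite measure on $(-\infty,0]$ whose Fourier transform vanishes on an interval.

This transform is holomorphic in the lower half-plane and continuous up to the boundary. By the reflection principle it vanishes identically, so $\chi\nu=0$. The same applies to every translate of $\chi$, and hence $\nu=0$. The Hahn--Banach theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
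Let $I_1=(1,2)$ and $I_2=(3,4)$. For $i=1,2$ and $k\ge1$, let $v_{i,k}$ be given by Lemma \ref{approx} with $I=I_i$ and $\varepsilon=2^{-k}$. Put $v_{0,k}=0$. Choose $C_k\ge1$ such that $|v_{i,k}|\le C_k\omega$ on $(0,\infty)$ for $i=1,2$, and set
\[
f_k(u)=\begin{cases}e^u+2^{1-k}\omega(u),&u\le0,\\ 2C_k\,\omega(u),&u>0 .\end{cases}
\]
Next choose $x_k\ge1$ with $x_{k+1}\ge5x_k$ and $\sum_kC_kx_k^{-\eta}<\infty$. Define
\[
\pi_i(u)=\sum_{k\ge1}x_k^{-2-\eta}\,(f_k+v_{i,k})(u/x_k),\qquad i=0,1,2 .
\]

For $i=1,2$, the ratio $(f_k+v_{i,k})/\omega$ lies in $[2^{-k},3\cdot2^{-k}]$ on the negative half-line and in $[C_k,3C_k]$ on the positive one. The function $f_k$ itself decreases away from the origin on each half-line. Hence each $\pi_i$ is positive and satisfies (M) with $K=3$. The choice of $x_k$ ensures that $\int(1+|u|)\pi_i(u)\,du<\infty$. Moreover
\[
\int_{-\infty}^0|u|^{1+\eta}\pi_i(u)\,du=\sum_{k\ge1}\int_{-\infty}^0|u|^{1+\eta}(f_k+v_{i,k})(u)\,du,
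\]
which is infinite for $i=0$ and finite for $i=1,2$.

Let $X^i$ be the compound Poisson process with L\'evy density $\pi_i$, plus a linear drift. We take the same drift for all three processes, large enough to make their means positive. They are then transient, and Corollary \ref{mean} gives (i).

Since $\widehat v_{i,k}(0)=0$, we have
\[
\Psi_i(\theta)-\Psi_0(\theta)=-\sum_{k\ge1}x_k^{-1-\eta}\,\widehat v_{i,k}(x_k\theta),\qquad i=1,2 .
\]
This vanishes unless $|\theta|$ belongs to $V_i=\bigcup_kx_k^{-1}\overline{I_i}$. The sets $V_1$ and $V_2$ are disjoint and closed in $(0,\infty)$, which gives (ii).

Finally, for any $F\ge0$, property (ii) implies that
\[
F(\theta,\Psi_0(\theta))\le F(\theta,\Psi_1(\theta))+F(\theta,\Psi_2(\theta)),\qquad\theta\ne0 .
\]
A test which is passed by $X^1$ and $X^2$ is therefore also passed by $X^0$.
\end{proof}

\section{Some worked examples}\label{examples}

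\subsection{Strong transience of random walks}

Let $S$ be a random walk with $\p(S_1=0)<1$. We apply Theorem \ref{main} to the rate one compound Poisson process with the same steps. For this process $\Pi$ is the law of $S_1$ away from the origin, and
\[
A(x)=\e(S_1;|S_1|\le x),\qquad U(x)=\e(S_1^2;|S_1|\le x).
\]
Since $\int_0^\infty g(t)e^{-t}t^n\,dt/n!\asymp g(n)$ for moderate $g$, Lemma \ref{reduce} gives the following.

\begin{corollary}
Suppose that the step law satisfies (M), and let $\eta\ge0$. Then $\sum_{n\ge1}n^\eta\,\p(|S_n|\le b)<\infty$ for all $b>0$ if and only if $\int_1^\infty t^\eta q(t)\,dt<\infty$. In particular, $S$ is strongly transient if and only if $\int_1^\infty t\,q(t)\,dt<\infty$.
\end{corollary}

After the rescaling described in Remark \ref{remM}, this decides strong transience for every walk on $\mathbb Z$ for which $\p(S_1=n)$ and $\p(S_1=-n)$ are eventually non-increasing.

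\subsection{Tails of unequal weight}

\begin{corollary}
Assume (M). Suppose that $m_+$ is regularly varying with index $-1-\alpha$, where $\alpha\in(0,1)$, and that $m_-(n)=o(m_+(n))$. Then $X$ is $\eta$-transient if and only if
\[
\sum_{n\ge2}\frac{m_-(n)}{n\,\oPi(n)^{2+\eta}}<\infty .
\]
\end{corollary}

\begin{proof}
By Karamata's theorem, $nA(n)\sim\frac\alpha{1-\alpha}n^2\oPi(n)$ and $U(n)\sim\frac\alpha{2-\alpha}n^2\oPi(n)$. So $\Gamma$ is finite, $m_*=m_-$ eventually, and $h$ is asymptotic to a multiple of $\oPi$.

Put $n_k=a(2^k)$, so that $n_{k+1}/n_k\to2^{1/\alpha}$. Consider the integral of $t^\eta q(t)$ over $[2^k,2^{k+1}]$ and the sum of the terms of the series with $n_k\le n<n_{k+1}$. By (M), for large $k$ both lie between constant multiples of $2^{k(2+\eta)}m_-(n_{k+1})$ and $2^{k(2+\eta)}m_-(n_k)$. Hence the integral and the series converge together.
\end{proof}

For instance, if $m_-(n)$ is comparable to $n^{-1-\beta}$ with $\beta>\alpha$, the critical order of the moments is $(1+\beta)/\alpha-2$.

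\subsection{Logarithmic moments}

Let $\Pi$ have density $c_+u^{-2}$ on $(0,\infty)$ and $c_-u^{-2}$ on $(-\infty,0)$, where $c_+$ and $c_-$ are positive and distinct. Then $|A(x)|$ is of order $\log x$ and $U(x)$ is of order $x$. It follows that $\Gamma$ is finite, $a(t)$ is of order $t\log t$, and $q(t)$ is of order $t^{-1}(\log t)^{-2}$.

We recover the known fact that this asymmetric Cauchy process is transient but is not $\eta$-transient for any $\eta>0$. Theorem \ref{main} also identifies the correct scale: for $\kappa>0$, we have $\e\big((\log(2+L_b))^\kappa\big)<\infty$ for all $b>0$ if and only if $\kappa<1$.

\begin{thebibliography}{99}

\bibitem{Berger} Q. Berger. Notes on random walks in the Cauchy domain of attraction. \emph{Probab. Theory Related Fields}, 175:1--44, 2019.

\bibitem{DM} R. A. Doney and R. A. Maller. Moments of passage times for L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:279--297, 2004.

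\bibitem{Hawkes} J. Hawkes. Moments of last exit times. \emph{Mathematika}, 24:266--269, 1977.

\bibitem{JO} N. C. Jain and S. Orey. On the range of random walk. \emph{Israel J. Math.}, 6:373--380, 1968.

\bibitem{KM} H. Kesten and R. A. Maller. Two renewal theorems for general random walks tending to infinity. \emph{Probab. Theory Related Fields}, 106:1--38, 1996.

\bibitem{LMW} C. H. Lo, M. V. Menshikov and A. R. Wade. Strong transience for one-dimensional Markov chains with asymptotically zero drifts. arXiv:2208.12955.

\bibitem{Port} S. C. Port. Limit theorems involving capacities. \emph{J. Math. Mech.}, 15:805--832, 1966.

\bibitem{PS} S. C. Port and C. J. Stone. Infinitely divisible processes and their potential theory, I and II. \emph{Ann. Inst. Fourier}, 21:157--275 and 179--265, 1971.

\bibitem{Pruitt} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.}, 9:948--956, 1981.

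\bibitem{San} N. Sandri\'c. On transience of L\'evy-type processes. arXiv:1604.03666.

\bibitem{Sato96} K. Sato. Criteria of weak and strong transience for L\'evy processes. In \emph{Probability Theory and Mathematical Statistics (Tokyo, 1995)}. World Scientific, 1996.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SW1} K. Sato and T. Watanabe. Moments of last exit times for L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:207--225, 2004.

\bibitem{SW2} K. Sato and T. Watanabe. Last exit times for transient semistable processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:929--951, 2005.

\bibitem{Shepp1} L. A. Shepp. Symmetric random walk. \emph{Trans. Amer. Math. Soc.}, 104:144--153, 1962.

\bibitem{Shepp2} L. A. Shepp. Recurrent random walks with arbitrarily large steps. \emph{Bull. Amer. Math. Soc.}, 70:540--542, 1964.

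\bibitem{Tak} J. Takeuchi. Moments of the last exit times. \emph{Proc. Japan Acad.}, 43:355--360, 1967.

\end{thebibliography}
\end{document}
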